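\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\clomega}{\overline{\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Time to equilibrium in a silo]{The time to equilibrium of a sand pile growing in a silo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a sand pile fed by an arbitrary measure approaches its equilibrium in a silo. The decay of the missing volume is governed, from above and from below, by an isoperimetric profile of the source. The saturation time is, in $L^p$, within a factor $p$ of the optimum of a static transport problem. For smooth data, the equilibrium is reached in finite time if and only if the source is positive on the ridge. We also disprove a conjecture of Crasta and Malusa and prove a sharp corrected form of it.
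\end{abstract}

\maketitle

\section{Introduction}

The base of the silo is a bounded convex open set $\Omega\subset\R^d$, $d\ge2$. The height of its wall is a bounded lower semicontinuous function $g:\partial\Omega\to[0,\infty[$. The source is a finite measure $f\ge0$ on $\Omega$, non-zero and independent of time, with support $S\subset\clomega$. We study the behaviour for large times of the system
\begin{equation}\label{system}
\left\{\begin{array}{ll}
\partial_tu-{\rm div}(\mu_tD_{\mu_t}u)=f-\nu_t&\mbox{in }\R^d\times]0,\infty[,\\
|Du|\le1\mbox{ in }\Omega,&|D_{\mu_t}u|=1\quad\mu_t\mbox{-a.e.},\\
0\le u\le g\mbox{ on }\partial\Omega,&u=g\quad\nu_t\mbox{-a.e.},\\
u(\cdot,0)=0.
\end{array}\right.
\end{equation}
Here $u$ is the height of the pile, the measure $\mu_t\ge0$ on $\Omega$ is the rolling layer, the measure $\nu_t\ge0$ on $\partial\Omega$ is the sand falling over the wall, and $D_{\mu_t}$ is the tangential gradient. De Pascale and Jimenez \cite{DPJ} proved that a solution exists and that $u$ is unique. They pointed out that the time of convergence to equilibrium was not understood for sources which are irregular or not bounded from below. This is the question we address.

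Set
$$\phi(x):=\min_{z\in\partial\Omega}\{g(z)+|x-z|\},\qquad K:=\{v:\clomega\to\R\ :\ v\mbox{ is 1-Lipschitz},\ 0\le v\le\phi\}.$$
The points $z$ attaining the minimum are the \emph{exits} of $x$. For $F\subset\clomega$, the smallest element of $K$ which equals $\phi$ on $F$ is
$$u_F(x):=\sup_{y\in F}\,(\phi(y)-|x-y|)_+\qquad(u_\emptyset:=0).$$
The pile increases to $u_S$. We measure the error by the missing volume and the missing height,
$$M(t):=\int_\Omega(u_S-u(t))\,dx,\qquad H(t):=\|u_S-u(t)\|_\infty,$$
and we set
$$T(\e):=\inf\{t:\ M(t)\le\e\},\qquad\theta_\e(y):=\inf\{t:\ u(y,t)\ge\phi(y)-\e\}.$$
Thus $T^*:=T(0)$ is the time to equilibrium. We call $\theta:=\theta_0$ the \emph{saturation time}.

The relevant static quantity is the volume of the part of the final pile that only the sources in a Borel set $E$ can reach. We define it together with its isoperimetric profile:
$$V(E):=\int_\Omega(u_S-u_{S\setminus E})\,dx,\qquad I(m):=\inf\{f(E):\ V(E)\ge m\}.$$
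Imagine that each source $y$ works for a time $\tau(y)$ and may place its sand anywhere under the cone $\phi(y)-|\cdot-y|$, with no dynamics at all. Hall's marriage conditions for transporting this sand onto the final pile define the class
$$\A:=\Big\{\tau\ge0\mbox{ Borel}:\ V(E)\le\int_E\tau\,df\ \mbox{ for all Borel sets }E\Big\}.$$
The silo starts empty, except when we speak of an \emph{initial pile}. By this we mean a datum $u_0\in K$ with $u_0\le u_S$, evolving by the variational inequality (\ref{VI}) below. Our main result requires no assumption on the source.

\begin{thm}\label{main}
{\rm(i)} For $1\le p<\infty$,
$$\inf_{\tau\in\A}\|\tau\|_{L^p(f)}\ \le\ \|\theta\|_{L^p(f)}\ \le\ p\,\inf_{\tau\in\A}\|\tau\|_{L^p(f)}.$$
{\rm(ii)} For $0\le\e<V(S)$,
$$\sup_{\e<m\le V(S)}\frac{m-\e}{I(m)}\ \le\ T(\e)\ \le\ \int_\e^{V(S)}\frac{dm}{I(m)}.$$
{\rm(iii)} Let $\alpha>0$. There is $c>0$ such that $f(E)\ge c\,V(E)^\alpha$ for all $E$ if and only if, for some constant $C$,
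\begin{itemize}
\item when $\alpha>1$: $M(t)\le Ct^{-1/(\alpha-1)}$ for all $t>0$;
\item when $\alpha=1$: $M(t)\le Ce^{-t/C}M(0)$ for all $t>0$ and every initial pile;
\item when $\alpha<1$: $T^*\le CM(0)^{1-\alpha}$ for every initial pile.
\end{itemize}
\end{thm}

By (ii), the static integral $\int_{2\e}^{V(S)}dm/I$ always lies between $T(2\e)$ and $T(\e)\log(V(S)/\e)$. Neither this logarithm nor the linear growth in $p$ in (i) can be removed (Remark \ref{sharp}). In Section \ref{static} we also characterize the algebraic rates of $H$, find exactly when the triple $(u,\mu,\nu)$ is unique, and show that $\mu_t$ then converges in total variation at rate $o(1/t)$.

The other theorems give explicit answers in terms of the \emph{ridge}
$$J:=\{x\in\clomega:\ \phi(y)<\phi(x)+|x-y|\mbox{ for all }y\in\clomega,\ y\ne x\},$$
which is the set of upper ends of the transport rays of $\phi$. Crasta and Malusa \cite[Conjecture 3.1]{CM25} conjectured that, for $f\in L^1$, the pile reaches $\phi$ in finite time whenever
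\begin{equation}\label{CM}
\sup_{y\in J}\int_0^1\frac{r^d}{f(B_r(y))}\,dr<\infty .
\end{equation}

\begin{thm}\label{balls}
{\rm(i)} For $y\in\clomega$ and $0\le\e<\phi(y)$,
$$\theta_\e(y)\le8|\Omega|\int_{\e/8}^{\phi(y)}\frac{dr}{f(B_r(y))}.$$
In particular $\phi$ is reached in finite time if (\ref{CM}) holds with $r^d$ replaced by $1$.

\noindent{\rm(ii)} This is sharp. If $\Omega=B_R(0)$, $g=0$ and $0\in S\subset\{x_1\le0\}$, then
$$\theta_\e(0)\ge c\int_{64\e}^R\frac{dr}{f(B_r(0))}\qquad\mbox{for }0\le\e<R/64.$$
{\rm(iii)} If $y\in\Omega$ has two exits and $\theta(y)<\infty$, the integral in (\ref{CM}) is finite at $y$.

\noindent{\rm(iv)} Let $\omega>0$ be non-decreasing with $\int_0^1\omega(r)\,dr/r<\infty$, and let $a>0$. If $f(B_r(x))\ge r^{d+1}/\omega(r)$ for all $r\le a$ and all $x\in\Omega$ with $\dist(x,J)<a$, then $\phi$ is reached in finite time.
\end{thm}

\begin{thm}\label{smooth}
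Let $\partial\Omega$ and $g$ be of class $C^4$, with $\overline J\subset\Omega$ (this is automatic if $g$ is constant). Let $f$ have a density in $C^{1,1}(\clomega)$. Then
$$T^*<\infty\quad\Longleftrightarrow\quad f>0\mbox{ on }J.$$
If $f$ vanishes somewhere on $J$, then $H(t)\ge ce^{-Ct}$.
\end{thm}

\begin{thm}\label{tri}
Let $G$ be an open set of class $C^2$ with $\overline G\subset\Omega$. Let $f$ have a density which lies between two positive constants on $G$ and vanishes outside $G$.
\begin{itemize}
\item[1)] If $\overline J\subset G$, then $T^*<\infty$.
\item[2)] If $\overline J\cap\partial G=\emptyset$ and $J\not\subset G$, then $ce^{-Ct}\le H(t)\le Ce^{-ct}$.
\item[3)] Suppose that some $y_0\in\partial G$ has exits $z_1,\dots,z_d$ such that the vectors $(y_0-z_i)/|y_0-z_i|$ have affinely independent projections on the tangent plane to $\partial G$ at $y_0$. Then $ct^{-1/(d-1)}\le H(t)\le Ct^{-1/(d-1)}$ for $t\ge1$.
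\end{itemize}
\end{thm}

In the physical dimension $d=2$, case 3) occurs as soon as $\partial G$ crosses an arc of the ridge transversally, and the rate is exactly $1/t$.

\begin{exple}
Take $\Omega=B_1(0)$, $g=0$, and let $f$ be the Lebesgue measure on the half ball $\{x_1<0\}$. Then $J=\{0\}$ and (\ref{CM}) holds. Here $H(t)=1-u(0,t)$, which by Theorem \ref{balls} is comparable to $t^{-1/(d-1)}$ for large $t$. The conjecture is therefore false in every dimension $d\ge2$.
\end{exple}

The model goes back to Aronsson \cite{Ar}, Prigozhin \cite{Pr} and Aronsson, Evans and Wu \cite{AEW}. Its equilibria are described in \cite{CC,CM15}. For integrable sources, convergence to $u_S$ was proved by Cannarsa, Cardaliaguet and Sinestrari \cite{CCS} when $g=0$, and by Crasta and Malusa \cite{CM25} in a silo. Both papers show that $T^*<\infty$ if $f$ is bounded from below near the ridge; see \cite{RS} for a model with drift. This is the case $\omega(r)=Cr$ of Theorem \ref{balls}(iv), so the sufficiency in Theorem \ref{smooth} and case 1) of Theorem \ref{tri} are due to them. Finitely many point sources also give $T^*<\infty$ \cite{DPJ}, and \cite{CM25} contains explicit radial solutions with $T^*=\infty$. We know of no earlier rate of convergence outside such explicit examples.

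Our proofs rest on a mass balance above and below an arbitrary profile. It is obtained by truncations, as is the comparison principle of \cite{CCS,DPJ}. The link between isoperimetry and decay is modelled on the theory of heat kernels \cite{Gr}.

One gap remains. For an arbitrary measure, Theorem \ref{main}(ii) places the property $T^*<\infty$ between the sufficient condition $\int_0dm/I<\infty$ and the necessary condition $V\le Cf$. By Remark \ref{sharp}, neither condition is equivalent to it.

The proof of Theorem \ref{main} uses no Euclidean geometry. It applies unchanged to the variational inequality in a non-convex bounded Lipschitz domain, with the geodesic distance in place of $|x-y|$.

\medskip
{\it Notations:} $B_r(y)$ is an open ball, $|A|$ is the Lebesgue measure of $A$, $L$ is the diameter of $\Omega$, and $u(t)=u(\cdot,t)$. We write $f(\theta>t)$ for $f(\{\theta>t\})$, and similarly for other sets. The positive constants $c,C$ may change from line to line. They depend on the data and on the points fixed in each statement, never on time.

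\section{Mass balance for the variational inequality}

The set $K$ is convex and compact in $C(\clomega)$, so the uniform and $L^2$ topologies coincide on it. The functional equal to $-\int v\,df$ on $K$ and to $+\infty$ elsewhere is thus convex and lower semicontinuous on $L^2(\Omega)$. By \cite[Theorem 3.6]{Br}, each $u_0\in K$ is the initial value of a unique $u\in W^{1,2}_{loc}([0,\infty[;L^2(\Omega))$ with values in $K$ such that, for a.e. $t$,
\begin{equation}\label{VI}
\int_\Omega(v-u(t))\,df\le\int_\Omega(v-u(t))\,\partial_tu\,dx\qquad\forall v\in K.
\end{equation}
This function is continuous in $(x,t)$. For $u_0=0$ it is the first component of every solution of (\ref{system}), by \cite[Theorems 4.3 and 6.5]{DPJ}. In this section $u_0$ is any initial pile.

\begin{lemma}\label{balance}
The function $u$ is non-decreasing in time. For every $\zeta\in K$ and a.e. $t$,
\begin{align}
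-\frac d{dt}\int_\Omega(\zeta-u)_+\,dx&\ \ge\ f(u(t)<\zeta),\label{below}\\
\frac d{dt}\int_\Omega(u-\zeta)_+\,dx&\ \le\ f(u(t)>\zeta,\ \theta>t).\label{above}
\end{align}
\end{lemma}

\begin{proof}
By the chain rule, the left-hand sides are the integrals of $\partial_tu$ over $\{u(t)<\zeta\}$ and $\{u(t)>\zeta\}$. Insert in (\ref{VI}) the function
$$v=u+\min\{\e,(\zeta-u)_+\}=\max\{u,\min\{u+\e,\zeta\}\}\in K,$$
divide by $\e$ and let $\e\to0$. This gives (\ref{below}). Choosing $\zeta=u(s)$ shows that $u(t)\ge u(s)$ for $t\ge s$. In particular $\{\theta>t\}=\{u(t)<\phi\}$.

Now fix a time $t$ at which (\ref{VI}) holds, $u$ is differentiable in $L^2$, and $f(\theta=t)=0$. Almost every $t$ has these properties. For $s<t$ set $\zeta_s=\max\{\zeta,u(s)\}$. Testing with $v=\min\{u,\max\{u-\e,\zeta_s\}\}$ gives in the same way
$$\int_{\{u(t)>\zeta_s\}}\partial_tu\,dx\le f(u(t)>\zeta_s)\le f(u(t)>\zeta,\ \theta>s).$$
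On $\{u(t)=u(s)\}$ the function $u$ is constant during $[s,t]$, so $\partial_tu(t)=0$ a.e. there. The first integral may therefore be taken over $\{u(t)>\zeta\}$. Letting $s\uparrow t$ proves (\ref{above}).
\end{proof}

\begin{proposition}\label{volume}
The function $u(t)$ increases uniformly to $u_S$, and
\begin{equation}\label{M}
-M'(t)=f(\theta>t)\ \mbox{ for a.e. }t,\qquad M(t)=\int(\theta-t)_+\,df\ \mbox{ for all }t.
\end{equation}
\end{proposition}

\begin{proof}
For $\zeta=u_S$ the right-hand side of (\ref{above}) vanishes, so $u\le u_S$. Taking $\zeta=\phi$ in (\ref{below}) and $\zeta=0$ in (\ref{above}) gives the first identity. Hence $\int\theta\,df\le M(0)$, and $\theta$ is finite on a dense subset of $S$. The limit of $u(t)$ belongs to $K$ and equals $\phi$ on $S$, so it is $u_S$. The second identity follows by integrating the first over $]t,\infty[$.
\end{proof}

We record three elementary facts:
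\begin{equation}\label{facts}
H(t)=\max_S(\phi-u(t)),\qquad cH(t)^{d+1}\le M(t)\le|\Omega|H(t),\qquad\phi=\sup_{y\in J}(\phi(y)-|\cdot-y|).
\end{equation}
The first holds because $u(t)$ is 1-Lipschitz and non-negative. The second holds because $u_S-u(t)$ is 2-Lipschitz and $\Omega$ is convex. For the third, a point maximizing $\phi$ on the compact set $\{y:\phi(y)=\phi(x)+|x-y|\}$ belongs to $J$.

\section{Static transport problems and the rate of convergence}\label{static}

The next lemma shows that $\theta$ satisfies all the static constraints, and that on its own superlevel sets these constraints control the missing volume.

\begin{lemma}\label{key}
For every initial pile and every $t\ge0$,
\begin{equation}\label{upper}
M(t)\le V(\{\theta>t\}).
\end{equation}
If $E$ is a Borel set and $u_0\le u_{S\setminus E}$, then
\begin{equation}\label{lower}
V(E)\le M(t)+\int_E\min\{\theta,t\}\,df\le M(t)+tf(E).
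\end{equation}
\end{lemma}

\begin{proof}
Since $u(t)=\phi$ on $F=S\setminus\{\theta>t\}$, we have $u(t)\ge u_F$, which is (\ref{upper}). Next let $\zeta=u_{S\setminus E}$, so that $S\cap\{u>\zeta\}\subset E$. By (\ref{above}),
$$V(E)-M(t)\le\int_\Omega(u(t)-\zeta)_+\,dx\le\int_0^tf(E\cap\{\theta>s\})\,ds=\int_E\min\{\theta,t\}\,df.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Letting $t\to\infty$ in (\ref{lower}) gives $\theta\in\A$, hence the first inequality. Let $\tau\in\A$. By (\ref{M}) and (\ref{upper}),
\begin{equation}\label{GN}
\int(\theta-t)_+\,df\le\int_{\{\theta>t\}}\tau\,df\qquad\forall t\ge0.
\end{equation}
For $p=1$ take $t=0$. For $p>1$ we conclude as in the Garsia--Neveu lemma \cite{Ga}. Inequality (\ref{GN}) also holds for $\hat\theta=\min\{\theta,n\}$. Multiplying it by $p(p-1)t^{p-2}$ and integrating in $t$, we find
$$\int\hat\theta^p\,df\le p\int\tau\,\hat\theta^{p-1}\,df\le p\,\|\tau\|_{L^p(f)}\|\hat\theta\|_{L^p(f)}^{p-1}.$$
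It remains to divide and let $n\to\infty$.

(ii) By (\ref{lower}), $m\le M(t)+tI(m)$ for $0<m\le V(S)$. This gives the lower bound, and shows that $I(m)>0$. By (\ref{M}) and (\ref{upper}),
\begin{equation}\label{ODE}
-M'(t)=f(\theta>t)\ge I(M(t))\qquad\mbox{for a.e. }t.
\end{equation}
So every $t<T(\e)$ satisfies $t\le\int_0^t-M'/I(M)\le\int_\e^{V(S)}dm/I$.

(iii) If $f\ge cV^\alpha$, then (\ref{ODE}) gives $-M'\ge cM^\alpha$ for every initial pile, and the three estimates follow by integration. For the converse let $V(E)>0$. When $\alpha>1$, use (\ref{lower}) with $t$ defined by $Ct^{-1/(\alpha-1)}=V(E)/2$. When $\alpha\le1$, start from $u_0=u_{S\setminus E}$, so that $M(0)=V(E)$. The hypothesis gives $M(t)\le V(E)/2$ at a time $t=C'V(E)^{1-\alpha}$, and (\ref{lower}) applies again. In each case $f(E)\ge V(E)/(2t)\ge cV(E)^\alpha$.
\end{proof}

The height is governed by a Kantorovich problem between $\lambda f$ and the Lebesgue measure. For $\lambda>0$, let $U_\lambda$ be any solution of
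\begin{equation}\label{Kant}
\max\Big\{\lambda\int_\Omega v\,df-\int_\Omega v\,dx\ :\ v\in K\Big\},
\end{equation}
and set $\Delta(\lambda):=\|u_S-U_\lambda\|_\infty$.

\begin{proposition}\label{height}
For all $t\ge0$ and $\lambda>0$,
$$H\big(t+\lambda H(t)\big)\le\Delta(\lambda)\le H(t)+t/\lambda .$$
Consequently, for $\beta>0$, one has $H(t)=O(t^{-\beta})$ as $t\to\infty$ if and only if $\Delta(\lambda)=O(\lambda^{-\beta/(\beta+1)})$ as $\lambda\to\infty$.
\end{proposition}

\begin{proof}
Write $U=U_\lambda$. Comparison with $\min\{U,u_S\}$ in (\ref{Kant}) shows that $U\le u_S$. Let $\psi=(u-U-t/\lambda)_+$. Both $u-\psi$ and $U+\psi$ belong to $K$, so (\ref{VI}) and the maximality of $U$ give
$$\int\psi\,\partial_tu\,dx\le\int\psi\,df\le\frac1\lambda\int\psi\,dx.$$
Thus $\int\psi^2$ does not increase. It vanishes at $t=0$, so $u(t)\le U+t/\lambda$. This proves the second inequality.

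Fix $t_0$. For $t_0\le t\le t_0+\lambda H(t_0)$ let $\psi=(U-H(t_0)+(t-t_0)/\lambda-u)_+$. Now $u+\psi$ and $U-\psi$ belong to $K$, and the two displayed inequalities are reversed. Again $\int\psi^2$ does not increase, and it vanishes at $t_0$. Hence $u(t_0+\lambda H(t_0))\ge U$, which proves the first inequality.

If $H(t)=O(t^{-\beta})$, take $t=\lambda^{1/(\beta+1)}$ to bound $\Delta$. Conversely, the bound on $\Delta$ gives $\Delta(Cr^{-1-1/\beta})\le r$ for small $r$. Then $H$ falls from $2r$ to $r$ within a time $2Cr^{-1/\beta}$, and we sum over dyadic values of $r$.
\end{proof}

We turn to $\mu$ and $\nu$. The transport density of a plan $\gamma$ is defined by
$$\langle\mu[\gamma],\varphi\rangle=\iint_0^1\varphi((1-s)x+sy)\,|x-y|\,ds\,d\gamma(x,y).$$
We use the following facts from \cite[Lemma 3.4, Theorem 4.3, Remark 4.4]{DPJ}. A family $\nu$ is the third component of a solution of (\ref{system}) exactly when, for a.e. $t$, $u(t)=g$ $\nu_t$-a.e. and there is a plan $\gamma_t$ with marginals $\partial_tu\,dx+\nu_t$ and $f$ such that $u(y,t)-u(x,t)=|x-y|$ $\gamma_t$-a.e. In that case $\mu$ is determined by $\nu$, and $\mu_t=\mu[\gamma_t]$.

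\begin{proposition}\label{rolling}
The solution $(u,\mu,\nu)$ of (\ref{system}) is unique if and only if $f$-a.e. point $y$ has a single exit $\pi(y)$. In that case, for a.e. $t$,
$$\nu_t=\pi_\sharp(f|_{\{\theta\le t\}}),\qquad\big\|\mu_t-\mu[(\pi,id)_\sharp f]\big\|_{TV}\le2Lf(\theta>t)\le\frac{4L\,M(t/2)}t.$$
\end{proposition}

\begin{proof}
Let $\gamma_t^b$ be the restriction of $\gamma_t$ to $\partial\Omega\times\Omega$. For $\gamma^b_t$-a.e. $(x,y)$ we have $u(y,t)=g(x)+|x-y|\ge\phi(y)$. So $\theta(y)\le t$ and $x$ is an exit of $y$. By (\ref{M}), the mass of $\gamma_t^b$ is $f(\Omega)-\int\partial_tu=f(\theta\le t)$. Its second marginal is therefore exactly $f^t:=f|_{\{\theta\le t\}}$.

If the exit is unique $f$-a.e., then $\gamma_t^b=(\pi,id)_\sharp f^t$. This determines $\nu$, and hence $\mu$. Both $\gamma_t$ and $(\pi,id)_\sharp f$ exceed $\gamma_t^b$ by a plan of mass $f(\theta>t)$, which gives the first inequality. The second follows from (\ref{M}).

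Otherwise, let $\pi^-(y)$ and $\pi^+(y)$ be the first and last exits of $y$ in lexicographic order. These are Borel maps, and for large $t$ they differ on a set of positive $f^t$-measure. Replacing $\gamma_t^b$ by $(\pi^\pm,id)_\sharp f^t$ preserves the conditions recalled above, so both families $\pi^\pm_\sharp f^t$ belong to solutions. Let $i$ be the first coordinate in which the maps are not $f^t$-a.e. equal. Then $\int\pi_i^-\,df^t<\int\pi_i^+\,df^t$, so the two solutions are different.
\end{proof}

\section{The case of a source controlled on balls}

For $x\in\Omega$, $y\in\clomega$ and $z\in\partial\Omega$ we write
$$\rho_x(y):=\phi(x)+|x-y|-\phi(y)\ge0,\qquad F_x(z):=g(z)+|x-z|,\qquad p_z:=\frac{x-z}{|x-z|}.$$

\begin{lemma}\label{geom}
Let $x\in\Omega$. For $z\in\partial\Omega$, $|\xi|=1$ and $0\le s\le\frac14\dist(x,\partial\Omega)$,
\begin{equation}\label{rho}
\rho_x(x+s\xi)\ge\frac s4\,|p_z-\xi|^2-\big(F_x(z)-\phi(x)\big).
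\end{equation}
If $x$ has two exits, then $x\in J$ and $\rho_x(y)\ge c|y-x|$ on $\clomega$.
\end{lemma}

\begin{proof}
The component of $\xi$ orthogonal to $p_z$ has length at most $|p_z-\xi|$. Hence
$$|x+s\xi-z|\le|x-z|+s\,p_z\cdot\xi+\frac{s^2|p_z-\xi|^2}{2(|x-z|-s)}.$$
Since $1-p_z\cdot\xi=|p_z-\xi|^2/2$, this gives (\ref{rho}).

Suppose that $\rho_x(y)=0$ for some $y\ne x$. By the equality case of the triangle inequality, every exit of $x$ lies on the half-line from $x$ opposite to $y$. This half-line meets $\partial\Omega$ only once, by convexity. So if $x$ has two exits, $\rho_x$ is positive away from $x$. The two exits have different vectors $p_z$, and (\ref{rho}) gives the linear bound near $x$. Compactness gives it elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
(i) Let $\zeta=u_{\{y\}}$ and $w(t)=\phi(y)-u(y,t)$. Since $u(t)$ is 1-Lipschitz,
$$\int_\Omega(\zeta-u(t))_+\,dx\le|\Omega|\,w(t),\qquad\clomega\cap B_{w(t)/2}(y)\subset\{u(t)<\zeta\}.$$
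By (\ref{below}), the time that $w$ takes to fall from $2r$ to $r$ is at most
$$\frac{2r|\Omega|}{f(B_{r/2}(y))}\le8|\Omega|\int_{r/4}^{r/2}\frac{ds}{f(B_s(y))}.$$
We sum over the values $r=2^{-k}\phi(y)>\e/2$ with $k\ge1$. Under the modified condition (\ref{CM}), $\theta$ is bounded on $J$, and (\ref{facts}) gives $u(t)=\phi$ for $t\ge\sup_J\theta$.

\smallskip
(ii) Here $u_S=\phi=R-|\cdot|$. Let $0<r\le R$, $t_1=\theta_r(0)$, $t_2=\theta_{r/8}(0)$, and
$$\zeta(x):=\sup_{y\in S}\big(R+\min\{-|y|,\,|y|-r\}-|x-y|\big)_+ .$$
Then $\zeta\in K$ and $\zeta=\phi$ on $S\setminus B_r(0)$. For $t\le t_1$ we have $u(t)\le\zeta$ on $S$, so (\ref{above}) gives $u(t_1)\le\zeta$ everywhere.

Let $A=\{x:|x|\le R/2,\ x_1\ge\frac{\sqrt3}2|x|\}$. For $x\in A$ and $y\in S$ we have $|x-y|\ge|x|-|y|/2$. Hence $\zeta\le\phi-r/4$ on $A$. On the other hand $u(t_2)\ge\phi-r/8$. By (\ref{above}),
$$\frac{|A|\,r}8\le\int_\Omega(u(t_2)-\zeta)_+\,dx\le(t_2-t_1)f(B_r(0)).$$
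Thus $t_2-t_1\ge c\int_r^{8r}ds/f(B_s(0))$. We sum over the values $r=8^{-k}R\ge8\e$ with $k\ge0$.

\smallskip
(iii) Let $0<r\le\phi(y)$, $t_1=\theta_r(y)$, $t_2=\theta_{r/2}(y)$ and $\zeta=\min\{\phi,\ \phi(y)-r+|\cdot-y|\}$. Then $u(t_1)\le\zeta$ and $u(t_2)-\zeta\ge r/2-2|\cdot-y|$. By Lemma \ref{geom}, $\{\zeta<\phi\}=\{\rho_y<r\}\subset B_{Cr}(y)$. So (\ref{above}) gives
$$cr^{d+1}\le(t_2-t_1)f(B_{Cr}(y)).$$
Hence $\int_{Cr}^{2Cr}s^d\,ds/f(B_s(y))\le C'(t_2-t_1)$. The sum of the right-hand sides over $r=2^{-k}\phi(y)$ is at most $C'\theta(y)$.

\smallskip
(iv) The hypothesis gives $J\subset S$, so $u_S=\phi$. We may assume $a\le L$. Let $w=\phi-u(t)$ and $N=\{x\in\Omega:\dist(x,J)<a\}$.

{\bf Step 1:} We show that $M(t)\le C\int_Nw$, by the device of homotheties used for transport densities in \cite{Sa}. Take a sequence $(y_i)$ dense in $J$ and set $\phi_n=\max_{i\le n}(\phi(y_i)-|\cdot-y_i|)$. Let $A_i\subset\Omega$ be the set where $i$ is the first index attaining this maximum. When $x\in A_i$ moves towards $y_i$, it stays in $A_i$ and $\phi_n-u(t)$ does not decrease. The homothety with centre $y_i$ and ratio $a/(2L)$ maps $A_i$ into $A_i\cap N$. Therefore
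$$\int_{A_i}(\phi_n-u(t))_+\,dx\le(2L/a)^d\int_{A_i\cap N}w\,dx.$$
We sum over $i$ and let $n\to\infty$, using (\ref{facts}).

{\bf Step 2:} Take $t$ so large that $H(t)\le a$, and suppose $M(t)>0$. Apply Vitali's covering lemma to the balls $B_{w(x)/2}(x)$ with $x\in N$ and $w(x)>0$. We get disjoint balls $B_{r_i}(x_i)$ whose five-fold enlargements cover $N\cap\{w>0\}$. Since $w$ is 2-Lipschitz, $w>0$ on $B_{r_i}(x_i)$ and $w\le12r_i$ on $B_{5r_i}(x_i)$. Hence
$$M(t)\le C\sum_ir_i^{d+1}\le C\omega(H(t))\sum_if(B_{r_i}(x_i))\le C\omega(H(t))\,f(\theta>t).$$
By (\ref{M}) and (\ref{facts}), $-M'\ge cM/\omega(CM^{1/(d+1)})$. The substitution $r=Cm^{1/(d+1)}$ shows that $\int_0\omega(Cm^{1/(d+1)})\,dm/m<\infty$. So $M$ vanishes in finite time.
\end{proof}

\begin{rmk}\label{ahlfors}
Suppose that $f(B_r(y))\ge cr^s$ for $y\in S$ and $r\le1$. By (i) and (\ref{facts}), in every silo,
$$T^*<\infty\ \mbox{ if }s<1,\qquad H(t)\le Ce^{-ct}\ \mbox{ if }s=1,\qquad H(t)\le Ct^{-1/(s-1)}\ \mbox{ if }s>1.$$
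If also $f(B_r(y))\le Cr^s$, then (ii) shows that these rates are attained on a large round table centred at a point of $S$ where $x_1$ is maximal. Thus an Ahlfors regular source reaches equilibrium in finite time in every silo if and only if its dimension is less than one.
\end{rmk}

\section{The case of a bounded source}

In this section $f$ has a bounded density, also denoted by $f$. Our barriers are inverted cones, which occur as exact radial solutions in \cite{CM25}.

\begin{lemma}\label{barrier}
Let $x_0\in\Omega$, $h>0$ and $\Lambda>0$. Set $r(t)=he^{-\Lambda t}$ and $\psi=(u-h+r(t)-|\cdot-x_0|)_+$. If
\begin{equation}\label{cond}
\int_\Omega\psi f\,dx\le\Lambda r(t)\int_\Omega\psi\,dx\qquad\mbox{for all }t,
\end{equation}
then $u(x_0,t)\le h-he^{-\Lambda t}$.
\end{lemma}

\begin{proof}
Since $u-\psi\in K$, (\ref{VI}) gives $\int\psi\,\partial_tu\le\int\psi f$. So $\frac d{dt}\frac12\int\psi^2=\int\psi(\partial_tu-\Lambda r)\le0$. As $\psi$ vanishes at $t=0$, it vanishes at all times.
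\end{proof}

\begin{proposition}\label{never}
If $f$ is bounded and $u_S\ne\phi$, then $H(t)\ge ce^{-Ct}$.
\end{proposition}

\begin{proof}
In $\Omega$ the closed sets $\{u_S=0\}$ and $\{u_S=\phi\}$ are disjoint, and neither is all of $\Omega$. By connectedness there is $x_0\in\Omega$ with $0<h:=u_S(x_0)<\phi(x_0)$. Let $s_0=(\phi(x_0)-h)/2$ and $d_0=\dist(x_0,\partial\Omega)$.

Fix a unit vector $\xi$ and set $q(s)=\phi(x_0+s\xi)-s$, for $s\ge0$ such that $x_0+s\xi\in\Omega$. This function is non-increasing and 2-Lipschitz, so $q(s)\le h$ implies $s\ge s_0$. Note that $q(s)\le h$ whenever $x_0+s\xi\in S$.

{\bf Step 1:} We claim that $q'\le-c_0$ a.e. on $\{q\le h\}$, with $c_0>0$ independent of $\xi$. Let $s$ be a point of differentiability with $q(s)\le h$, and let $z$ be an exit of $y=x_0+s\xi$. The function $g(z)+|\cdot-z|$ touches $\phi$ from above at $y$. Thus $q'(s)=\cos\beta-1$, where $\beta$ is the angle between $\xi$ and $y-z$. We may assume $\beta<\pi/2$.

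Let $x_0+\sigma\xi$ be the projection of $z$ on the line $x_0+\R\xi$, and let $b$ be the distance from $z$ to this line. Then $0<s-\sigma\le L$ and $\tan\beta=b/(s-\sigma)$. If $\sigma\ge0$, the ball with centre $x_0+\sigma\xi$ and radius $d_0(s-\sigma)/s$ lies in $\Omega$ by convexity. So $\tan\beta\ge d_0/L$. If $\sigma<0$, then
$$2s_0\le\phi(x_0)-q(s)\le|x_0-z|-|y-z|+s\le(|\sigma|+b)-(s+|\sigma|)+s=b,$$
so $\tan\beta\ge2s_0/L$. The claim follows.

{\bf Step 2:} We check (\ref{cond}). Along the half-line, $\psi f\ne0$ requires $h-r<q\le h$. By Step 1, this confines $s$ to an interval of length at most $r/c_0$ inside $[s_0,L]$. Moreover $\psi$ is non-increasing in $s$. If the interval is not empty, we get
$$\int\psi f\,s^{d-1}ds\le\|f\|_\infty L^{d-1}\frac r{c_0}\,\psi(x_0+s_0\xi)\le\Lambda r\int_0^{s_0}\psi\,s^{d-1}ds,$$
with $\Lambda=d\|f\|_\infty L^{d-1}/(c_0s_0^d)$. We integrate over $\xi$ and apply Lemma \ref{barrier}.
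\end{proof}

Theorem \ref{smooth} requires an estimate at the focal points of the ridge. Its exponent is exactly the one needed to control a non-negative $C^{1,1}$ function near a zero.

\begin{lemma}\label{focal}
Let $\partial\Omega$ and $g$ be of class $C^4$. Then $J\cap\Omega$ is closed in $\Omega$, and every $x\in J\cap\Omega$ satisfies $\rho_x(y)\ge c|y-x|^2$ on $\clomega$.
\end{lemma}

\begin{proof}
{\bf Step 1:} We recall the classical description of a cut locus: a point $x\in\Omega$ is outside $J$ if and only if $F_x$ has a unique minimum point $z_0$ and this point is non-degenerate.

Suppose that $z_0$ is unique and non-degenerate, and let $y=x+sp_{z_0}$. Then $z_0$ is a critical point of $F_y$, and $F_y\to F_x$ in $C^2(\partial\Omega)$ as $s\to0$. So $z_0$ minimizes $F_y$ for small $s>0$. This gives $\rho_x(y)=0$, and $x\notin J$.

Conversely, let $\rho_x(y)=0$ with $y\ne x$. Then
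$$F_x(z)-\phi(x)\ge|z-x|+|x-y|-|z-y|.$$
The right-hand side is non-negative and vanishes only on the half-line from $x$ opposite to $y$. This half-line meets $\partial\Omega$ transversally at a single point $z_0$, which is thus the only exit. At $z_0$ the Hessian of the right-hand side is positive definite in the directions orthogonal to the half-line. So $z_0$ is non-degenerate.

Having a unique non-degenerate minimum is an open condition on $x$. Hence $J\cap\Omega$ is closed in $\Omega$.

{\bf Step 2:} Let $x\in J\cap\Omega$. By Lemma \ref{geom} and Step 1, we may assume that $x$ has a degenerate exit $z_0$. Take a $C^4$ curve $z(\sigma)$ in $\partial\Omega$ with $z(0)=z_0$ and with $z'(0)\ne0$ in the kernel of the Hessian. The function $F_x(z(\sigma))$ has a minimum at $0$ and zero second derivative there, so its third derivative vanishes too. Thus
$$F_x(z(\sigma))-\phi(x)\le C\sigma^4.$$
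By transversality, $\sigma\mapsto p_{z(\sigma)}$ has non-zero derivative at $0$. Hence, for every unit vector $\xi$ and small $\sigma>0$, one of the two vectors $p_{z(\pm\sigma)}$ is at distance at least $c\sigma$ from $\xi$. Inequality (\ref{rho}) with $\sigma=\kappa\sqrt s$ gives
$$\rho_x(x+s\xi)\ge\big(c^2\kappa^2/4-C\kappa^4\big)s^2 .$$
Fixing $\kappa$ small proves the bound near $x$. Elsewhere it follows by compactness, since $x\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
When $g$ is constant, $\overline J\subset\Omega$ follows from the uniform interior ball property. By Lemma \ref{focal}, $J$ is compact. If $f>0$ on $J$, then $f\ge c$ near $J$, and Theorem \ref{balls}(iv) applies with $\omega(r)=Cr$.

Now let $f(x_0)=0$ for some $x_0\in J$. By Proposition \ref{never} we may assume $u_S=\phi$. Since $x_0$ is an interior minimum of $f$, Lemma \ref{focal} gives
$$f(y)\le C|y-x_0|^2\le\Lambda\rho_{x_0}(y).$$
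Take $h=\phi(x_0)$ in Lemma \ref{barrier}. On $\{\psi>0\}$ we have $\rho_{x_0}<r(t)$, so (\ref{cond}) holds. Therefore $H(t)\ge\phi(x_0)e^{-\Lambda t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Here $S=\overline G$. Let $n$ be the outer normal to $G$. Case 1) follows from Theorem \ref{balls}(iv).

\smallskip
2) We have $J\not\subset S$. This is equivalent to $u_S\ne\phi$ \cite[Theorem 3.1(iii)]{CM25}, so the lower bound is Proposition \ref{never}. By Theorem \ref{main}(iii) and (\ref{facts}), the upper bound follows once we prove $V(E)\le Cf(E)$.

Let $w=u_S-u_{S\setminus E}$. This function is 2-Lipschitz and vanishes on $S\setminus E$. In particular $\int_Sw\le Cf(E)$. Near $\partial G$, the function $\phi$ is semiconcave by its definition and semiconvex by the last formula in (\ref{facts}). So it is $C^{1,1}$ there, with $|D\phi|=1$.

Let $x\in\Omega\setminus S$ with $u_S(x)>0$, and let $y\in S$ maximize $\phi(y)-|x-y|$. Moving $y$ towards $x$ does not decrease this quantity, so we may take $y\in\partial G$. We have $w(x)\le w(y)$, because $u_S(x)=u_S(y)-|x-y|$. By maximality along $\partial G$, the unit vector $(x-y)/|x-y|$ has the same tangential part as $-D\phi(y)$. It is therefore one of
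$$\xi_1(y)=-D\phi(y),\qquad\xi_2(y)=-D\phi(y)+2\,(D\phi(y)\cdot n(y))\,n(y).$$
The maps $(y,s)\mapsto y+s\xi_i(y)$ are Lipschitz on $\partial G\times[0,L]$, so the area formula gives
$$\int_{\Omega\setminus S}w\,dx\le C\int_{\partial G}w\,d\mathcal H^{d-1}.$$
Finally, for a small fixed $c$ and $0<s<cw(y)$, the point $y-sn(y)$ lies in $G\cap\{w>0\}\subset E$. In normal coordinates this gives $\int_{\partial G}w\,d\mathcal H^{d-1}\le C|G\cap E|\le Cf(E)$.

\smallskip
3) The upper bound is Remark \ref{ahlfors} with $s=d$. For the lower bound we prove that
\begin{equation}\label{fan}
V(B_r(y_0))\ge cr\qquad\mbox{for small }r.
\end{equation}
Then (\ref{lower}) gives $M(t)\ge cr-Ctr^d$, and it suffices to take for $r$ a small multiple of $t^{-1/(d-1)}$.

Let $n=n(y_0)$ and $p_i=(y_0-z_i)/|y_0-z_i|$. Consider the convex combinations $\bar p=\sum\lambda_ip_i$ with all $\lambda_i\ge1/(2d)$. Let $\bar q$ be the tangential part of $\bar p$, and set $\xi=-\bar q+\sqrt{1-|\bar q|^2}\,n$. By affine independence, these vectors $\xi$ fill a compact subset $\Xi$ of the unit sphere with non-empty interior. Since $|\bar p|<1$, we have $\xi=-\bar p+\ell n$ with $\ell>0$. If $\eta\cdot n\le0$, then
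$$\min_ip_i\cdot\eta+\xi\cdot\eta=\big(\min_ip_i\cdot\eta-\bar p\cdot\eta\big)+\ell\,n\cdot\eta$$
is a sum of two non-positive terms. Both vanish only if $\eta$ is tangential and all the numbers $p_i\cdot\eta$ are equal, which forces $\eta=0$. By compactness the sum is at most $-c|\eta|$, uniformly for $\xi\in\Xi$.

Let $x=y_0+s\xi$ with $\xi\in\Xi$ and $s>0$, and let $y=y_0+\eta\in S$. We have
$$\eta\cdot n\le C|\eta|^2,\qquad\phi(y)\le\phi(y_0)+\min_ip_i\cdot\eta+C|\eta|^2,\qquad|x-y|\ge s-\xi\cdot\eta.$$
Hence there is $r_0>0$ such that, for $|\eta|\le r_0$,
\begin{equation}\label{gap}
\phi(y)-|x-y|\le\phi(y_0)-s-c|\eta|.
\end{equation}
For $|\eta|\ge r_0$, Lemma \ref{geom} gives $\phi(y)-|x-y|\le\phi(y_0)+s-c|\eta|$. So, with a smaller $c$, (\ref{gap}) holds for all $y\in S$ provided $s\le s_1$, where $s_1$ is small. We also require $s_1<\frac12\dist(y_0,\partial\Omega)$, so that $x\in\Omega$ and $\phi(y_0)-s\ge\phi(y_0)/2$. For small $r$ we obtain $u_S-u_{S\setminus B_r(y_0)}\ge cr$ on the set $\{y_0+s\xi:\ \xi\in\Xi,\ 0<s\le s_1\}$. This set has positive measure, and (\ref{fan}) follows.
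\end{proof}

\begin{rmk}\label{sharp}
Both bounds of Theorem \ref{main}(ii) are attained, up to constants, in situations where they differ by a logarithm.

a) In case 2) above, $I(m)\ge cm$, while $M(t)\ge ce^{-Ct}$ by (\ref{facts}). So $T(\e)$ and its upper bound are both of order $\log(1/\e)$, and the lower bound stays bounded. Moreover $\A$ contains a constant, whereas $\int\theta^p\,df\ge p^{p-1}M(p)$ gives $\|\theta\|_{L^p(f)}\ge cp$.

b) Take $\Omega=B_1(0)$ and $g=0$. For large $k$, choose points $y_k$ with $\phi(y_k)=2^{-k}$ such that the balls $B_{2^{-k}}(y_k)$ are disjoint. Put at $y_k$ the mass $\int u_{\{y_k\}}\,dx$. Then $V=f$, so $I(m)$ is comparable to $m$ and $\int_0dm/I=\infty$. Since $\theta\in\A$, we have $\theta(y_k)\ge1$. Since $\int\theta\,df=V(S)=f(S)$, equality holds for every $k$. Thus $T^*=1$, which is the lower bound.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ar} G. Aronsson, \emph{A mathematical model in sand mechanics: presentation and analysis}, SIAM J. Appl. Math. 22 (1972), 437--458.

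\bibitem{AEW} G. Aronsson, L. C. Evans, Y. Wu, \emph{Fast/slow diffusion and growing sandpiles}, J. Differential Equations 131 (1996), 304--335.

\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CC} P. Cannarsa, P. Cardaliaguet, \emph{Representation of equilibrium solutions to the table problem for growing sandpiles}, J. Eur. Math. Soc. 6 (2004), 435--464.

\bibitem{CCS} P. Cannarsa, P. Cardaliaguet, C. Sinestrari, \emph{On a differential model for growing sandpiles with non-regular sources}, Comm. Partial Differential Equations 34 (2009), 656--675.

\bibitem{CM15} G. Crasta, A. Malusa, \emph{Existence and uniqueness of solutions for a boundary value problem arising from granular matter theory}, J. Differential Equations 259 (2015), 3656--3682.

\bibitem{CM25} G. Crasta, A. Malusa, \emph{On a differential model for sandpiles growing in a silo}, arXiv:2509.24618 (2025).

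\bibitem{DPJ} L. De Pascale, C. Jimenez, \emph{Duality theory and optimal transport for sand piles growing in a silos}, arXiv:1501.01092 (2015).

\bibitem{Ga} A. M. Garsia, \emph{On a convex function inequality for martingales}, Ann. Probab. 1 (1973), 171--174.

\bibitem{Gr} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoamericana 10 (1994), 395--452.

\bibitem{Pr} L. Prigozhin, \emph{Variational model of sandpile growth}, European J. Appl. Math. 7 (1996), 225--235.

\bibitem{RS} J. F. Rodrigues, L. Santos, \emph{Solutions for linear conservation laws with gradient constraints}, arXiv:1502.00796 (2015).

\bibitem{Sa} F. Santambrogio, \emph{Absolute continuity and summability of transport densities: simpler proofs and new estimates}, Calc. Var. Partial Differential Equations 36 (2009), 343--354.

\end{thebibliography}

\end{document}
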